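\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

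\begin{document}

\title[Global uniqueness and stability of rimming flows]{Global uniqueness and global stability of three-dimensional rimming flows with small gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fourth-order degenerate-parabolic equation for a thin film inside a rotating horizontal cylinder of aspect ratio $\ell$, under gravity of strength $0<\delta\ll1$. Its steady state $H_\delta$ is known to be locally unique, and locally stable if $\ell<\pi$. We make both statements global.

For every fixed $\ell$ and small $\delta$, there is no other positive steady state of the same mass. Further steady states can occur only if $\ell$ exceeds a multiple of $\pi$ by an amount of order $\delta^2$, and there they do occur. For $\ell\le\pi$, including the critical length, every weak solution of finite entropy becomes smooth and positive and converges to $H_\delta$ at an exponential rate of order $\delta^2$. The admissible range of $\delta$ depends on the initial value only through its mass. Finally, we justify, uniformly for all times, the ordinary differential equation that was formally derived for the dynamics on the time scale $\tau=\delta^2t$.
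\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a thin layer of viscous fluid carried along by the inner wall of a horizontal cylinder that turns about its axis. When surface tension dominates, lubrication theory gives for the film height $h(t,\theta,z)$ the \emph{rimming-flow equation}
\begin{equation}\label{eq:intro}
\begin{cases}
h_t+h_\theta+\gamma\dv\bigl(h^3\nabla(\Delta h+h)\bigr)-\delta(h^3\cos\theta)_\theta=0,&\theta\in\T,\ 0<z<\ell,\\
h_z=h_{zzz}=0,&z\in\{0,\ell\},
\end{cases}
\end{equation}
see \cite{Puk05,JLLV26}. Here $\T=\R/2\pi\Z$ and $\ell$ is the length of the cylinder divided by its radius. The parameters $\gamma>0$ and $\delta>0$ measure surface tension and gravity. The mean height $m>0$ is conserved.

Our starting point is the work of Joussen, Laudien, Lienstromberg and Vel\'azquez \cite{JLLV26}. For small $\delta$ they construct a steady state $H_\delta=H_\delta(\theta)$ and prove that it is unique \emph{near the constant $m$} (Theorem 5.7 there). They show that it is \emph{locally} stable for $\ell<\pi$, in a neighbourhood depending on $\delta$ (Theorem 5.10), and unstable for $\ell>\pi$, $\ell\notin\pi\Z$ (Proposition 5.12). For $\ell=\pi$ they prove that solutions \emph{assumed to stay away from zero} approach a $\delta$-neighbourhood of a three-dimensional manifold (Theorem 6.3). They formally derive an ODE for the motion along this manifold and leave its justification open.

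The obstacle to global statements is the degeneracy of the mobility $h^3$. Without gravity, \eqref{eq:intro} has periodic orbits that touch the wall. For $\ell>\pi$ it also has stationary ring-shaped drops separated by dry regions. One has to decide whether weak gravity can sustain positive solutions close to these objects.

\subsection{Further literature}
Most rigorous work concerns the cross-sectional problem, in which $h$ does not depend on $z$. For that problem, non-negative weak solutions are constructed in \cite{CPT10} and positivity of steady states is proved in \cite{GS11}. The linearisation at $H_\delta$ is analysed in \cite{KLV24}, and the slow ODE is justified in \cite{JLV26}. Slow decay and drift had been found earlier by formal asymptotics in \cite{HK03}. For a cylinder at rest we refer to \cite{BCS12}, and for a relaxation of the gravity-free equation to \cite{BJLR26}. We are not aware of an earlier global uniqueness or global stability theorem for \eqref{eq:intro}.

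We use several classical ideas. The entropy $\int1/h$ is due to Bernis and Friedman \cite{BF90}, and we use it in relative form in the manner of \cite{Daf79}. Weak solutions are constructed as in \cite{Gru95,EG96}. Counting level sets goes back to De Giorgi. Adding small correctors to a Lyapunov functional is familiar from averaging theory and from hypocoercivity \cite{Vil09}.

\subsection{Main results of the paper}
Section \ref{sec:notation} fixes the notation. In Section \ref{sec:weak} we construct weak solutions and derive an identity for the relative entropy.

Section \ref{sec:steady} contains the two main results. Theorem \ref{thm:unique} states that, for small $\delta$ and locally uniformly in $\ell$, a positive steady state $H\ne H_\delta$ of mean $m$ can exist only if
\[
c\delta^2\le \ell-k\pi\le C\delta^2\quad\text{for some integer }k\ge1 .
\]
Each of these windows does contain lengths with non-uniqueness. In particular, $H_\delta$ is \emph{globally unique} for every fixed $\ell$ and small $\delta$. The key step is a Harnack inequality along circles, which excludes almost dry regions.

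Theorem \ref{thm:stable} states that for $\ell\le\pi$ and $\delta<\delta_0(\gamma,m,\ell)$ \emph{every} weak solution with $1/h_0\in L^1$ satisfies
\[
\|h(t)-H_\delta\|_{H^1}^2\le\exp\bigl(C(\|h_0\|_{H^1}^2+\|1/h_0\|_{L^1})-c\delta^2t\bigr).
\]
We assume neither smallness of $h_0$ nor a lower bound for $h$.

In Section \ref{sec:slow} we turn to the slow ODE. Theorem \ref{thm:ode} shows that the entropy is a strict Lyapunov function for it, so that all its solutions tend to the flat state. The theorem also shows that the ODE describes \eqref{eq:intro} near the manifold, with an error bound that holds for all $t\ge0$. We deduce in Corollary \ref{cor:smooth} that the weak solutions above eventually become smooth and positive. The long-time behaviour for $\ell>\pi$ is not addressed.

\section{Notation and functional setting}\label{sec:notation}

\noindent\textsc{Reflection.} As in \cite{JLLV26}, we extend all functions evenly in $z$ to the torus $\T\times(\R/2\ell\Z)$. The symbol $\int$ denotes the mean value over this torus, $\ip fg=\int f\bar g$, and $\|\cdot\|$ is the $L^2$-norm. We write $[g](z)$ for the mean of $g$ in $\theta$, and $\tilde g=g-[g]$. All solutions have mean $m$. Unless stated otherwise, constants $c,C>0$ depend only on $\gamma,m,\ell$.

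\smallskip\noindent\textsc{Operators.} We put
\[
A=-\Delta-1,\qquad \Q(g)=\|\Delta g\|^2-\|\nabla g\|^2=\|Ag\|^2+\ip{Ag}g,\qquad P_h=-\gamma Ah-\delta\sin\theta .
\]
Then \eqref{eq:intro} reads
\begin{equation}\label{eq:pde}
h_t+h_\theta+\dv(h^3\nabla P_h)=0 .
\end{equation}
For $\ell\le\pi$ let $V=\ker A$. This space is spanned by $\cos\theta,\sin\theta$ and, if $\ell=\pi$, by $\cos z$. Let $\Pi$ be the orthogonal projection onto $V$, and let $V^\perp$ consist of the functions orthogonal to $V$ and to the constants. On $V^\perp$ we have $\ip{Af}f\simeq\|f\|_{H^1}^2$ and $\Q(f)\simeq\|Af\|^2\simeq\|f\|_{H^2}^2$. A subscript $\C$ denotes complexification.

For a real trigonometric polynomial $v$ we define
\[
B_v=-\dv\bigl((m+v)^3\nabla\,\cdot\,\bigr),\qquad F_v=(B_v-B_0)e^{i\theta}=-\partial_\theta\bigl(((m+v)^3-m^3)\,ie^{i\theta}\bigr).
\]
Since $3m^2+3mv+v^2\ge\frac34m^2$, we have
\begin{equation}\label{eq:mono}
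\ip{(m+v)^3-m^3}v\ge\tfrac34m^2\|v\|^2 .
\end{equation}
For $v\in V$ this gives $\|\Pi (m+v)^3\|\ge c\|v\|$. The coefficients of $e^{i\theta}$ and $\cos z$ in $(m+v)^3$ reappear in $F_v$, up to the factors $2$ and $1$, as those of $e^{2i\theta}$ and $e^{i\theta}\cos z$. Hence
\begin{equation}\label{eq:Flower}
\|(1-\Pi)F_v\|\ge c\|v\|\qquad(v\in V,\ \ell\le\pi).
\end{equation}

\smallskip\noindent\textsc{Known results.} We use the following facts.

(a) A positive initial value in $H^\alpha$, $3<\alpha<4$, gives rise to a unique positive strong solution. It exists as long as it stays bounded in $H^\alpha$ and away from zero \cite[Theorem 4.1]{JLLV26}. By parabolic regularity it is smooth for smooth data.

(b) For small $\delta$ there is a steady state $u:=H_\delta=m+\delta m^3\cos\theta+O(\delta^2)$ of mean $m$, independent of $z$ and $\ell$ \cite[Theorem 5.7]{JLLV26}. By elliptic regularity the expansion holds in every $C^k$, so that
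\begin{equation}\label{eq:u}
\nabla u=-\delta m^3\sin\theta\,e_\theta+O(\delta^2),\qquad\nabla P_u=-\delta\cos\theta\,e_\theta+O(\delta^2).
\end{equation}

(c) Non-negative functions $g\in H^2$ satisfy (cf.\ \cite{LV95})
\begin{equation}\label{eq:LV}
\int_{\{g>0\}}|\nabla g|^4g^{-2}\le C\|\nabla^2g\|^2 .
\end{equation}
This follows from $\int|\nabla g|^4(g+\eps)^{-2}=\int(g+\eps)^{-1}\dv(|\nabla g|^2\nabla g)$ and the Cauchy--Schwarz inequality.

\section{Weak solutions and the relative entropy}\label{sec:weak}

\begin{definition}\label{def:weak}
Let $0\le h_0\in H^1$. A \emph{weak solution} is a non-negative function
\[
h\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2),\qquad h(0)=h_0,
\]
for which there is a vector field $j\in L^2_{\rm loc}([0,\infty);L^2)$ with the following properties.
\begin{enumerate}
\item[(i)] $\int j\cdot\xi=-\int P_h\dv(h^{3/2}\xi)$ for almost all $t$ and all smooth vector fields $\xi$.
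\item[(ii)] $h_t+h_\theta+\dv(h^{3/2}j)=0$ in the sense of distributions.
\item[(iii)] The energy $E=\frac\gamma2\ip{Ah}h$ satisfies, for $s=0$ and almost all $s>0$, and for all $t\ge s$,
\[
E(t)+\int_s^t\!\!\int j\cdot\bigl(j+\delta h^{3/2}\cos\theta\,e_\theta\bigr)\le E(s).
\]
\end{enumerate}
\end{definition}

We write $h^{3/2}\nabla P_h$ for $j$. By density, (i) holds for all $\xi\in H^1$. Differential inequalities for weak solutions are always meant in the integrated sense of (iii). Global positive strong solutions are weak solutions.

\begin{proposition}[Existence]\label{prop:exist}
Let $\ell\le\pi$, $0\le h_0\in H^1$ and $1/h_0\in L^1$. Then a weak solution exists.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\delta$, $h_0$ and a time horizon $T$, but not on $\eps$. Replace the mobility in \eqref{eq:pde} by $b_\eps(h)$, where $b_\eps(s)=\min\{\max\{s,\eps\},1/\eps\}^3$. Fourier--Galerkin approximation, tested with $\Delta h$, gives a global solution $h_\eps\in L^2_{\rm loc}H^3\cap H^1_{\rm loc}H^{-1}$. With $j_\eps=b_\eps(h_\eps)^{1/2}\nabla P_{h_\eps}$ it satisfies the analogue of (iii) with equality.

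Let $G_\eps''=1/b_\eps$ and $G_\eps(1)=G_\eps'(1)=0$. Then $\int G_\eps(h_0)\le C$, and $G_\eps(s)\ge\frac12\max\{(1-s)^2,\eps^{-3}s^2\}$ for $s\le0$. Testing with $G_\eps'(h_\eps)$ gives
\[
\frac d{dt}\int G_\eps(h_\eps)+\gamma\Q(h_\eps)=-\delta\int h_\eps\sin\theta\le\delta\|h_\eps\|_{L^1}\le C\Bigl(1+\int G_\eps(h_\eps)\Bigr).
\]
Hence $\int G_\eps(h_\eps)$ and $\|h_\eps\|_{L^1}$ are bounded on $[0,T]$, and $h_\eps$ is bounded in $L^2H^2$. Since $\int b_\eps(h_\eps)\le1+C\|h_\eps\|_{L^1}\|h_\eps\|_{H^2}^2$, the energy identity bounds $h_\eps$ in $L^\infty H^1$ and $j_\eps$ in $L^2L^2$. Thus $\partial_th_\eps$ is bounded in $L^2W^{-1,4/3}$.

By the Aubin--Lions lemma, a subsequence converges to some $h$ in $C([0,T];L^p)\cap L^2H^1$ for all $p<\infty$. The bound on $\int G_\eps(h_\eps)$ gives $h\ge0$. As $\nabla h_\eps$ is bounded in $L^4$ in space-time, we get $b_\eps(h_\eps)^{1/2}\to h^{3/2}$ in $L^2H^1$. So the weak limit $j$ of $j_\eps$ satisfies (i) and (ii). Property (iii) follows from lower semicontinuity and the convergence of $h_\eps(s)$ in $H^1$ for almost all $s$. A diagonal argument in $T$ completes the proof.
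\end{proof}

\begin{lemma}[Relative entropy and energy]\label{lem:rel}
For a weak solution $h$, the integral $\int1/h(t)$ is finite either for all $t\ge0$ or for none. Assume that it is finite, let $U$ be a smooth positive solution of \eqref{eq:pde}, and put
\[
w=h-U,\qquad r=\frac hU,\qquad q=P_h-P_U=-\gamma Aw,\qquad\Sc=\int\frac{w^2}{2hU^2}.
\]
Then $\|w\|_{L^1}^2\le2m\|U\|_{L^\infty}^2\Sc$ and
\begin{equation}\label{eq:S}
\Sc'=-\gamma\Q(w)+\Rc,\qquad\Rc=\int q\dv\bigl((r^3-1)\nabla U\bigr)-\int(r-1)^2(r+2)\nabla U\cdot\nabla P_U .
\end{equation}
If $U=u$, then $\Ec=\frac\gamma2\ip{Aw}w$ and $D=\int h^3|\nabla q|^2$ satisfy
\begin{equation}\label{eq:E}
\Ec'\le-D-\int(h^3-u^3)\nabla P_u\cdot\nabla q .
\end{equation}
\end{lemma}

\begin{proof}
We have $h_t\in L^2_{\rm loc}W^{-1,4/3}$ and $(h+\eps)^{-2}\in L^2_{\rm loc}W^{1,4}$. Mollification in space therefore justifies the chain rule, and (i) gives
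\[
\frac d{dt}\int\frac1{2(h+\eps)}=-\int P_h\dv\Bigl(\frac{h^3}{(h+\eps)^3}\nabla h\Bigr).
\]
The last integrand vanishes on $\{h=0\}$. Elsewhere it is dominated by $|P_h|(|\Delta h|+3|\nabla h|^2/h)$, which is locally integrable in space-time by \eqref{eq:LV}. It converges to $P_h\Delta h$ almost everywhere, because $\Delta h=0$ almost everywhere on $\{h=0\}$. This proves the first assertion, and in the finite case it gives $\frac d{dt}\int\frac1{2h}=-\int P_h\Delta h$.

Now $\Sc=\int\frac1{2h}+\int(\frac h{2U^2}-\frac1U)$. Using the equations for $h$ and $U$, and reading terms with $\nabla P_h$ after an integration by parts, we find
\begin{align*}
\Sc'&=\int\nabla h\cdot\nabla P_h-\int r^3\nabla U\cdot\nabla P_h-\int U^3\nabla P_U\cdot\nabla(wU^{-3})\\
&=\int\nabla w\cdot\nabla q-\int(r^3-1)\nabla U\cdot\nabla q-\int(r^3-3r+2)\nabla U\cdot\nabla P_U .
\end{align*}
This is \eqref{eq:S}. The $L^1$-bound is the Cauchy--Schwarz inequality.

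Finally, $\Ec=E-\gamma\ip{Au}h+{\rm const}$. So (ii) and (iii) give $\Ec'\le-\int h^3\nabla P_h\cdot\nabla q+\ip{u_\theta}q$. Inserting $\ip{u_\theta}q=\int u^3\nabla P_u\cdot\nabla q$ yields \eqref{eq:E}.
\end{proof}

For $U=u$ the difference $w$ solves
\begin{equation}\label{eq:w}
w_t+w_\theta+\dv\bigl(h^3\nabla q+(h^3-u^3)\nabla P_u\bigr)=0 .
\end{equation}

\begin{lemma}[Expansion]\label{lem:exp}
Let $U=u$ and $w=v+f$, where $v$ is a real linear combination of $\cos\theta$, $\sin\theta$ and one function $\cos\nu z$ with $\nu\le2$. Put $\eps=\|f\|_{H^2}+\delta\|v\|$. Assume that $\|v\|+\|f\|_{H^2}\le C$ and $\|q\|\le C\eps$. Then
\begin{align}
\Rc&=-\delta\ip{\Re F_v}q+\delta^2\sigma(v)+O(\delta\eps^2),\qquad\sigma(v):=-\int v^2(v+3m)\sin\theta\cos\theta,\label{eq:Rexp}\\
w_t+w_\theta&=B_vq+\delta\Re(iF_v)+\dv(a_1\nabla q+a_2),\label{eq:wexp}
\end{align}
where $\|a_1\|_{H^2}\le C(\|f\|_{H^2}+\delta)$ and $\|a_2\|_{H^2}\le C\delta\eps$.
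\end{lemma}

\begin{proof}
Let $b=(m+v)^3$. In the algebra $H^2$ we have
\[
h^3=b+O(\|f\|_{H^2}+\delta),\qquad h^3-u^3=b-m^3+O(\eps),
\]
\[
(r-1)^2(r+2)=m^{-3}v^2(v+3m)+O\bigl((\|v\|+\eps)\eps\bigr).
\]
Insert these relations and \eqref{eq:u} into \eqref{eq:S} and \eqref{eq:w}. The claims follow from $\delta\|v\|\le\eps$, $\Re F_v=\partial_\theta((b-m^3)\sin\theta)$ and $\Re(iF_v)=\partial_\theta((b-m^3)\cos\theta)$.
\end{proof}

\section{Positive stationary solutions}\label{sec:steady}

\subsection{Global uniqueness}
A positive steady state is a function $0<H\in H^4$ of mean $m$ with
\begin{equation}\label{eq:steady}
H_\theta+\dv(H^3\nabla P)=0,\qquad P=P_H .
\end{equation}
It is smooth by elliptic regularity.

\begin{theorem}[Global uniqueness]\label{thm:unique}
Let $\gamma,m,L>0$. There are constants $\delta_0,c,C>0$ such that the following holds for $0<\delta<\delta_0$ and $0<\ell\le L$. If there is a positive steady state $H\ne H_\delta$, then
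\begin{equation}\label{eq:window}
c\delta^2\le\ell-k\pi\le C\delta^2\quad\text{for some integer }k\ge1 .
\end{equation}
In particular, for every fixed $\ell>0$ and all sufficiently small $\delta>0$, the only positive steady state of mean $m$ is $H_\delta$.

Conversely, for every $k\ge1$ and all small $\delta>0$ there is a length $\ell=k\pi+O(\delta^2)$ for which a second positive steady state exists.
\end{theorem}

A steady state for the length $\ell$ is also one for each integer multiple of $\ell$. If $\ell<1$, some multiple lies in $[1,2]$, where \eqref{eq:window} is impossible. We may therefore assume $L\ge2$, $1\le\ell\le L$ and $\delta\le1$. In this subsection constants depend only on $\gamma,m,L$.

Testing \eqref{eq:steady} with $H^{-2}$ gives $\gamma\Q(H)=-\delta\int H\sin\theta\le m$. Since $\|H\|_{L^1}=m$, interpolation bounds $H$ in $H^2$. Testing with $AH$ gives $\int H^3\nabla P\cdot\nabla(P+\delta\sin\theta)=0$. Moreover, $[H^3P_z]$ is constant by \eqref{eq:steady} and odd in $z$. In summary,
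\begin{equation}\label{eq:basic}
\|H\|_{H^2}\le C,\qquad\int H^3|\nabla P|^2\le C\delta^2,\qquad[H^3P_z]=0 .
\end{equation}
Our first aim is to remove the weight $H^3$ from the second estimate.

\begin{lemma}[Harnack inequality on circles]\label{lem:harnack}
For all $z$ we have $\max_\theta H(\theta,z)\le C\min_\theta H(\theta,z)$.
\end{lemma}

\begin{proof}
Let $g=|\nabla^2H|+|\nabla H|^2/H+|P|$. Then $\|g\|\le C$ by \eqref{eq:basic} and \eqref{eq:LV}. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<M\le\max H\le C$ put
\[
Z=\chi(H/M),\qquad g_M=g\,\mathbf 1_{\{M<H<2M\}} .
\]
We show that $\tilde Z$ is uniformly small if $\|g_M\|$ is small.

Let $\alpha(s)=M^{-1}s^3\chi'(s/M)$ and $\beta(s)=M^{-2}s^3\chi''(s/M)$, both evaluated at $H$. By \eqref{eq:steady},
\[
Z_\theta=-\dv(\alpha\nabla P)+\beta\nabla H\cdot\nabla P=-\Delta(\alpha P)+\dv\bigl((\alpha'+\beta)P\nabla H\bigr)-P\bigl(\beta\Delta H+\beta'|\nabla H|^2\bigr).
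\]
Here $\alpha=O(M^2)$, $\alpha',\beta=O(M)$, $\beta'=O(1)$ and $|\Delta Z|\le Cg_M/M$. Hence
\[
Z_\theta+M^3\Delta^2Z=\Delta R_2+\dv R_1+R_0,\qquad|R_k|\le CM^{1+k/2}g_M^{2-k/2}.
\]
With $p_k=4/(4-k)\in[1,2]$ this gives $\|R_k\|_{L^{p_k}}\le CM^{1+k/2}\|g_M\|^{2-k/2}$.

For frequencies $\xi=(n,\zeta)\in\Z\times\frac\pi\ell\Z$ with $n\neq0$, let $d(\xi)=|n|+M^3|\xi|^4$. Summing first over $\zeta$ and using $M\le C$, we obtain
\[
\sum_{n\ne0}\sum_\zeta\frac1{d(\xi)}\le CM^{-3/4}\sum_{n\ge1}(n+M^3n^4)^{-3/4}\le\frac CM .
\]
Since $|\xi|^k\le M^{-3k/4}d^{k/4}$, we have $(|\xi|^k/d)^{p_k}\le M^{-3kp_k/4}/d$. So the sequence $|\xi|^k/d$ has $\ell^{p_k}$-norm at most $CM^{-1-k/2}$. The inequalities of H\"older and Hausdorff--Young now give
\[
\|\tilde Z\|_{L^\infty}\le\sum_{n\ne0}\sum_\zeta|\hat Z(\xi)|\le C\sum_{k=0}^2\|g_M\|^{2-k/2}.
\]

If $H(\cdot,z)$ takes a value $\le M$ and a value $\ge2M$, then $\|\tilde Z\|_{L^\infty}\ge\frac12$, and thus $\|g_M\|\ge c$. Apply this with $M=2^j\min_\theta H(\theta,z)$, $j\ge0$. The corresponding sets $\{M<H<2M\}$ are disjoint, so at most $\|g\|^2/c^2$ of these levels can be crossed.
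\end{proof}

\begin{lemma}[Unweighted pressure estimate]\label{lem:pressure}
Let $\rho=[H]$ and $y=H-\rho$. Then $\|\nabla P\|+\|y/\rho\|_{H^1}\le C\delta$.
\end{lemma}

\begin{proof}
Put $\Theta=\|\nabla P\|$. By Lemma \ref{lem:harnack} we have $H\simeq\rho\le C$. By \eqref{eq:basic} we have $0<\rho(z+s)\le\rho(z)+s\rho'(z)+C|s|^{3/2}$. Choosing $s=\pm\rho(z)^{2/3}$ yields
\begin{equation}\label{eq:rho}
|\rho'|\le C\rho^{1/3}.
\end{equation}

\step{Step 1: Weighted interpolation.} Let $Y_k=\|\rho^{-3(3-k)/4}\nabla^ky\|$ for $k=0,\dots,3$. Integration by parts, together with $|\rho'|\le C\rho^{1/4}$, gives $Y_k^2\le CY_{k-1}(Y_{k+1}+Y_k)$ for $k=1,2$. Hence $Y_1+Y_2\le\eta Y_3+C_\eta Y_0$ for every $\eta>0$. Since $\gamma(\Delta y+y)=\tilde P+\delta\sin\theta$, we also have $Y_3\le C(\Theta+\delta+Y_1)$. Therefore $Y_1+Y_2+Y_3\le C(\Theta+\delta+Y_0)$.

Next we test \eqref{eq:steady} with $\rho^{-9/2}\partial_\theta^{-1}y$, where $\partial_\theta^{-1}y$ is the primitive with zero mean in $\theta$. This gives $Y_0^2\le C\Theta(Y_1+Y_0)$. Altogether,
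\begin{equation}\label{eq:Y}
Y_0+Y_1+Y_2+Y_3\le C(\Theta+\delta).
\end{equation}
In addition, $\|y\|_{H^{-1}}\le\|H_\theta\|_{H^{-1}}\le C\delta$ by \eqref{eq:basic}. By interpolation,
\begin{equation}\label{eq:yH2}
\|y\|_{H^2}\le C\delta^{1/4}(\Theta+\delta)^{3/4}.
\end{equation}

\step{Step 2: Weighted energy estimate.} By \eqref{eq:rho}, the function $d=\rho^{2/3}$ is Lipschitz with some constant $C_1\le C$. Take an even smooth function $\omega\ge0$ with $\omega(0)>0$, supported in $\{|s|<1/(2C_1)\}$, and set
\[
\lambda(z)=\int_\R\frac{1}{\rho(s)^3d(s)}\,\omega\Bigl(\frac{z-s}{d(s)}\Bigr)\,ds .
\]
On the support of the integrand we have $d(s)\simeq d(z)$. Hence $\lambda\simeq\rho^{-3}$ and $|\lambda^{(j)}|\le C\rho^{-3-2j/3}$ for $j=1,2$.

We test \eqref{eq:steady} with $\varphi=\gamma(\dv(\lambda\nabla y)+\lambda y)$. Then $\int H_\theta\varphi=0$ and
\[
\nabla\varphi=\lambda\nabla\bigl(P-[P]+\delta\sin\theta\bigr)+\gamma(\Delta y+y)\nabla\lambda+\gamma\nabla(\lambda'y_z).
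\]
The term containing $[P]$ does not contribute, because $[H^3P_z]=0$. As $\lambda H^3\simeq1$, we obtain
\[
\Theta\le C\bigl(\delta+\|\rho^{-2/3}\nabla^2y\|+\|\rho^{-4/3}\nabla y\|+\|\rho^{-2/3}y\|\bigr).
\]
On $\{\rho\le\eta\}$, where $\eta\le1$, these weights are at most $\eta^{1/12}$ times those in $Y_2,Y_1,Y_0$. On $\{\rho>\eta\}$ we use \eqref{eq:yH2}. Thus
\[
\Theta\le C\delta+C\eta^{1/12}(\Theta+\delta)+C_\eta\delta^{1/4}(\Theta+\delta)^{3/4}.
\]
Fixing $\eta$ small gives $\Theta\le C\delta$. Finally, $\|y/\rho\|_{H^1}\le C(Y_0+Y_1)\le C\delta$ by \eqref{eq:rho} and \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $w=H-u\ne0$, $q=-\gamma Aw$ and $a=\|w\|_{H^2}\le C$.

\step{Step 1: The length is close to a multiple of $\pi$.} We claim that $\|q\|_{H^1}\le C\delta a$. If $\|w\|_{L^\infty}\le m/4$, then $H\ge m/2$, and we test \eqref{eq:w} with $q$. Otherwise $a\ge c$, and the claim follows from Lemma \ref{lem:pressure} and \eqref{eq:u}.

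Equation \eqref{eq:w} now gives $\|\tilde w\|_{H^{-1}}\le C\delta a$. By elliptic regularity for $A$ we get $\|\tilde w\|_{H^3}\le C\delta a$. In particular, $\|[w]\|_{H^2}\ge a/2$.

Since $q_z=P_z$, the last identity in \eqref{eq:basic} gives $[q]'=[(1-H^3/\rho^3)q_z]$. Here $|1-H^3/\rho^3|\le C|y|/\rho$. By Lemma \ref{lem:pressure} and the trace theorem, $\sup_z[y^2/\rho^2]\le C\delta^2$. Therefore
\[
\gamma\|A[w]\|=\|[q]\|\le C\delta\|q_z\|\le C\delta^2a .
\]
Expanding $[w]$ in a cosine series, we conclude that some $\nu=k\pi/\ell$ with $k\ge1$ satisfies $|\nu^2-1|\le C\delta^2$. All other axial frequencies stay away from $1$. So the component $v=\beta\cos\nu z$ of $w$ satisfies
\[
\|[w]-v\|_{H^2}\le C\delta^2a,\qquad|\beta|\simeq a .
\]
It remains to prove that $\nu^2-1\le-c\delta^2$.

\step{Step 2: The sign of $\nu-1$.} Lemma \ref{lem:exp} applies with $\eps\simeq\delta a$ and $\sigma(v)=0$. Write the part of $w$ with angular wave number $\pm1$ as $\delta\Re\Gamma$, where $\Gamma=g(z)e^{i\theta}$. Then $\|\Gamma\|_{H^3}\le Ca$. As $v$ depends only on $z$, we have $F_v=((m+v)^3-m^3)e^{i\theta}$, and \eqref{eq:wexp} gives
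\begin{equation}\label{eq:Gamma}
i\Gamma+\gamma B_vA\Gamma=iF_v+O(\delta a)\quad\text{in }H^{-1}.
\end{equation}
Pairing this with $A\Gamma$ and taking imaginary parts, we find $\ip\Gamma{A\Gamma}=\Re\ip{F_v}{A\Gamma}+O(\delta a^2)$. Since $\Sc'=0$, formulae \eqref{eq:S} and \eqref{eq:Rexp} yield
\[
\Q(w)=\tfrac12\delta^2\ip\Gamma{A\Gamma}+O(\delta^3a^2).
\]
Higher angular modes contribute non-negatively to $\Q$, so $\Q(w)\ge\Q([w])+\frac12\delta^2\Q(\Gamma)$. We also have $\Q([w])=\frac12\beta^2\nu^2(\nu^2-1)+O(\delta^4a^2)$. It follows that
\[
\beta^2\nu^2(\nu^2-1)\le-\delta^2\|A\Gamma\|^2+C\delta^3a^2 .
\]
Now pair \eqref{eq:Gamma} with $ve^{i\theta}=\nu^{-2}A(ve^{i\theta})$ and use \eqref{eq:mono}. This gives $a\le C\|A\Gamma\|+C\delta a$, that is, $\|A\Gamma\|\ge ca$. Hence $\nu^2-1\le-c\delta^2$, and \eqref{eq:window} is proved.

\step{Step 3: Non-uniqueness inside the windows.} Fix $0<\beta<m$ and let $\nu=\pi/\ell$, $\zeta=\nu z$, $v=\beta\cos\zeta$. We look for $H=m+v+f$ with $f\in H^4(\T^2)$ orthogonal to $1$ and $\cos\zeta$, and we regard $(f,\nu)$ as the unknown. For $\delta=0$ the pair $(0,1)$ solves \eqref{eq:steady}. The derivative at this point is
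\[
(f,\lambda)\longmapsto f_\theta+\gamma B_v(Af+2\lambda v).
\]
By ellipticity this is a Fredholm map of index zero into the mean-zero functions in $L^2$. If $(f,\lambda)$ lies in its kernel, testing with $Af+2\lambda v$ gives $Af+2\lambda v=0$. Hence $\lambda=0$, $Af=0$ and $f_\theta=0$, so that $f=0$.

The implicit function theorem now yields, for each small $\delta$, a positive steady state depending on $z$, for a length $\ell(\delta)\to\pi$. By \eqref{eq:window} we have $\ell(\delta)=\pi+O(\delta^2)$. The same function is a steady state for the length $k\ell(\delta)$.
\end{proof}

\subsection{Global stability for $\ell\le\pi$}
From now on $\ell\le\pi$ is fixed.

\begin{theorem}[Global exponential stability]\label{thm:stable}
Let $\gamma,m>0$ and $0<\ell\le\pi$. There are constants $\delta_0,c,C>0$, depending only on $\gamma,m,\ell$, such that for $0<\delta<\delta_0$ every weak solution of mean $m$ with $1/h_0\in L^1$ satisfies
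\[
\|h(t)-H_\delta\|_{H^1}^2\le\exp\bigl(C(\|h_0\|_{H^1}^2+\|1/h_0\|_{L^1})-c\delta^2t\bigr),\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
The order $\delta^2$ of the rate is optimal. Indeed, the linearisation at $H_\delta$ has an eigenvalue with real part $-81\gamma m^7\delta^2/(1+144\gamma^2m^6)+O(\delta^3)$ and an eigenfunction independent of $z$ \cite[proof of Theorem 5.10]{JLLV26}. The threshold $\pi$ cannot be raised, by the instability result quoted in the introduction. If $1/h_0\notin L^1$, then by Lemma \ref{lem:rel} the solution is never bounded away from zero.
\end{remark}

The term $\Q(w)$ in \eqref{eq:S} does not control the component $v=\Pi w$. We recover this component by means of a corrector, which must remain smooth even when $m+v$ has zeros. Let $T_\alpha g=g(\cdot+\alpha,\cdot)$. We call a map $\Phi$ on $V$ \emph{equivariant} if $\Phi(T_\alpha v)=e^{-i\alpha}T_\alpha\Phi(v)$ for all $\alpha$. The map $v\mapsto F_v$ is an example.

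\begin{lemma}[Corrector]\label{lem:corr}
There exist $\kappa>0$ and a smooth equivariant map $\Phi$ from $V$ into a finite-dimensional space of trigonometric polynomials in $V_\C^\perp$, with $\Phi(0)=0$ and the following property. If $W=W(v)\in V_\C^\perp$ is defined by
\begin{equation}\label{eq:W}
2\gamma A(A+1)W=\gamma AF_v+i\Phi-\gamma AB_v\Phi ,
\end{equation}
then
\[
J:=\gamma\Q(W)+\Re\ip{iF_v}\Phi\le-\kappa\|v\|^2\qquad\text{whenever }m+v\ge-\kappa .
\]
\end{lemma}

\begin{proof}
\step{Step 1: Minimisation.} Let $E_n$ be the space of trigonometric polynomials of degree at most $n$ in $V_\C^\perp$. For fixed $v\in V$ we regard $J$ as a quadratic polynomial in $\Phi\in E_n$. Its quadratic part is positive definite. Indeed, if $i\Phi=\gamma AB_v\Phi$, then $i\ip\Phi{A^{-1}\Phi}=\gamma\ip{B_v\Phi}\Phi$ is real, which forces $\Phi=0$. So there is a unique minimiser $\Phi_n(v)$. It is smooth and equivariant in $v$, and $\Phi_n(0)=0$.

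The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\ip{iW+\gamma B_vAW-iF_v}\Psi=0\qquad\text{for all }\Psi\in E_n .
\end{equation}
Taking $\Psi=\Phi_n(v)$ and using \eqref{eq:W}, we see that the minimum is
\begin{equation}\label{eq:Jn}
J_n(v)=\gamma\bigl(\Re\ip{F_v}{AW}-\Q(W)\bigr).
\end{equation}

\step{Step 2: Compactness.} Suppose that for every $n$ there is $v_n\ne0$ with $m+v_n\ge-1/n$ and $J_n(v_n)>-\|v_n\|^2/n$. Let $W_n$ be the corresponding solution of \eqref{eq:W}. The sequence $v_n$ is bounded, so $\|F_{v_n}\|\le C\|v_n\|$. By \eqref{eq:Jn}, the functions $W_n/\|v_n\|$ are bounded in $H^2$. Along a subsequence,
\[
v_n\to v,\qquad F_{v_n}/\|v_n\|\to F,\qquad W_n/\|v_n\|\rightharpoonup W\ \text{ in }H^2 .
\]
Here $m+v\ge0$, and $F\notin V_\C$ by \eqref{eq:Flower}. Passing to the limit in \eqref{eq:EL} and \eqref{eq:Jn} gives
\begin{equation}\label{eq:limit}
iW+\gamma B_vAW-iF\in V_\C,\qquad\Q(W)\le\Re\ip F{AW}.
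\end{equation}

\step{Step 3: The limit problem.} Let $g=AW$ and $b=(m+v)^3$. Then $g\in L^2$ and $B_vg\in L^2$. We claim that $\ip{B_vg}g$ is real. By elliptic regularity, $g\in H^2_{\rm loc}(\{b>0\})$, and the set $\{b=0\}$ has measure zero. With $\chi$ as in Lemma \ref{lem:harnack}, put $\chi_\eta=\chi((m+v)/\eta)$. Then $b|\nabla\chi_\eta|^2\le C\eta$, and so
\[
\ip{B_vg}{\chi_\eta^2g}=I_\eta+O\bigl(\eta^{1/2}\|g\|I_\eta^{1/2}\bigr),\qquad I_\eta=\int b\chi_\eta^2|\nabla g|^2 .
\]
Hence $I_\eta$ is bounded, and letting $\eta\to0$ proves the claim.

Now pair the first relation in \eqref{eq:limit} with $g$ and take imaginary parts. This gives $\Re\ip F{AW}=\ip W{AW}$. The second relation then says $\|AW\|^2\le0$. Thus $W=0$ and $F\in V_\C$, a contradiction. So $\Phi=\Phi_n$ and $\kappa=1/n$ have the required properties for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
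We use the notation of Lemma \ref{lem:rel} with $U=u$. Put $v=\Pi w$, $f=w-v$, $N=\|f\|_{H^2}$ and $\eps=N+\delta\|v\|$. Conservation of mass and $h\ge0$ give
\begin{equation}\label{eq:mass}
\|v\|\le C\|w\|_{L^1}\le C,\qquad\int h^3\le m\|h\|_{L^\infty}^2\le C(1+N^2).
\end{equation}

\step{Step 1: The Lyapunov functional.} With $\Phi$ and $W$ from Lemma \ref{lem:corr}, we set $\phi=\Re\Phi$ and
\[
k(v)=\gamma\Q(\Re W)+\ip{\Re(iF_v)}\phi+\sigma(v),\qquad\psi(v)=\frac1{2\pi}\int_0^{2\pi}(\alpha-\pi)\,k(T_\alpha v)\,d\alpha .
\]
Both functions are smooth and of order $\|v\|^2$. The maps $\Phi,W,F$ are equivariant, and $\sigma(T_\alpha v)$ has mean zero in $\alpha$. So the mean of $k(T_\alpha v)$ in $\alpha$ equals $J/2$. Integrating by parts in $\alpha$, and differentiating the equivariance relation at $\alpha=0$, we obtain
\begin{equation}\label{eq:homol}
k(v)-\psi'(v)v_\theta=\tfrac12J,\qquad\phi_\theta-\phi'(v)v_\theta=\Re(i\Phi).
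\end{equation}
For $\mu\in(0,1]$ to be fixed below, we define
\[
\Fc=\Sc+\mu\Ec+\delta\ip w{\phi(v)}+\delta^2\psi(v).
\]
The last two terms are bounded by $C\delta\|w\|_{L^1}^2\le C\delta\Sc$. Hence $\Fc\simeq\Sc+\mu\Ec$ for small $\delta$. We claim that
\begin{equation}\label{eq:lyap}
\Fc'\le-c(\eps^2+D).
\end{equation}
Since $m+v=h-f-(u-m)$, there is $\eta>0$ such that $N\le\eta$ implies $m+v\ge-\kappa$ for small $\delta$. We estimate the right-hand sides of \eqref{eq:S}, \eqref{eq:E} and \eqref{eq:w} at a fixed time, in two cases.

\step{Step 2: The case $N\le\eta$.} Lemma \ref{lem:exp} applies, because $q=-\gamma Af$. By \eqref{eq:wexp} we have $\|v_t+v_\theta\|\le C\eps$. Therefore
\begin{align*}
\Sc'&=-\gamma\Q(f)+\delta\ip f{\gamma A\Re F_v}+\delta^2\sigma(v)+O(\delta\eps^2),\\
\tfrac d{dt}\ip w{\phi(v)}&=\ip f{\Re(i\Phi-\gamma AB_v\Phi)}+\delta\ip{\Re(iF_v)}\phi+O(\eps^2),\\
\delta\,\tfrac d{dt}\psi(v)&=-\delta\psi'(v)v_\theta+O(\eps^2).
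\end{align*}
In the second line we used \eqref{eq:homol}. Integrating by parts in \eqref{eq:E} gives $\Ec'\le-D+C\delta\|w\|_{H^1}\|q\|\le-D+C\eps^2$. We add these relations, insert \eqref{eq:W} and \eqref{eq:homol}, and complete the square:
\[
\Fc'\le-\gamma\Q(f-\delta\Re W)+\tfrac12\delta^2J-\mu D+C(\delta+\mu)\eps^2 .
\]
Since $J\le-\kappa\|v\|^2$ and $\|W\|_{H^2}\le C\|v\|$, the first two terms together are at most $-c\eps^2$. We fix $\mu$ small and obtain \eqref{eq:lyap} for small $\delta$.

\step{Step 3: The case $N>\eta$.} Put $\Lambda=(1+N)\sqrt D+1+N^2$. By \eqref{eq:mass} we have $\int|h^3\nabla q|\le C\Lambda$, and $\|q\|\le CN$. In \eqref{eq:S} and \eqref{eq:E} we leave the gradient on $q$ in the terms containing $h^3$, and move it off $q$ in the others. With \eqref{eq:u} this gives
\[
|\Rc|\le C\delta\Lambda,\qquad\Ec'\le-D+C\delta\Lambda .
\]
By \eqref{eq:w} we have $|\ip{w_t}\varphi|\le C\Lambda\|\varphi\|_{C^1}$ for smooth $\varphi$. Together with \eqref{eq:mass}, this bounds the time derivatives of $\ip w{\phi(v)}$ and $\psi(v)$ by $C\Lambda$. Therefore
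\[
\Fc'\le-cN^2-\mu D+C\delta\Lambda\le-cN^2-\tfrac\mu2D+C\delta(1+N^2).
\]
As $N>\eta$, this implies \eqref{eq:lyap} for small $\delta$.

\step{Step 4: Decay.} If $\|w\|_{L^\infty}\le m/4$, then $\Fc\le C\|w\|_{H^2}^2$. Otherwise $\|w\|_{H^2}\ge c$. In both cases $\eps^2\ge c\delta^2\min\{\Fc,1\}$, so that $\Fc'\le-c\delta^2\min\{\Fc,1\}$. Comparison with the corresponding ODE gives $\Fc(t)\le\exp(\Fc(0)-c\delta^2t)$. It remains to note that
\[
\|w\|_{H^1}^2\le C(\Sc+\Ec)\le C\Fc,\qquad\Fc(0)\le C\bigl(\|h_0\|_{H^1}^2+\|1/h_0\|_{L^1}\bigr),\qquad\|h_0\|_{H^1}\ge m .\qedhere
\]
\end{proof}

\section{Two-time scale dynamics}\label{sec:slow}

\subsection{The slow ODE and its validity}
Let $\M=\{v\in V:m+v>0\}$. In the rotating frame, $H(t,\theta,z)=h(t,\theta+t,z)$ solves $H_t+\dv(H^3\nabla P_H)=0$, where now $P_H=-\gamma AH-\delta\sin(\theta+t)$.

We recall the formal expansion of \cite[Section 6.2]{JLLV26} in our notation. For $v\in\M$ write $H_0=m+v$ and $B=B_v$. For $k=1,2$ the elliptic operator $ik+\gamma BA$ is invertible on mean-zero functions. The same is true of the map $(X,\Gamma_0)\mapsto X+\gamma BA\Gamma_0$ on $V\times V^\perp$. Indeed, these maps have index zero, and pairing with $A$ applied to the unknown shows that they are injective. Define
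\[
\Gamma_1=(i+\gamma BA)^{-1}iBe^{i\theta},\qquad H_1=\Re(e^{it}\Gamma_1),\qquad P_1=-\gamma AH_1-\sin(\theta+t),
\]
so that $\partial_tH_1=BP_1$. Next decompose $-3\dv(H_0^2H_1\nabla P_1)=Z_0+\Re(e^{2it}Z_2)$ with $Z_0$ real, and solve
\[
X+\gamma BA\Gamma_0=Z_0,\qquad(2i+\gamma BA)\Gamma_2=Z_2 .
\]
The slow ODE of \cite{JLLV26} is
\begin{equation}\label{eq:ode}
\frac{dv}{d\tau}=X(v),\qquad v\in\M .
\end{equation}
All these objects depend smoothly on $v$. By construction, the function $U(v,t)=H_0+\delta H_1+\delta^2(\Gamma_0+\Re(e^{2it}\Gamma_2))$ satisfies
\begin{equation}\label{eq:resid}
\partial_tU+\delta^2(\partial_vU)X(v)+\dv(U^3\nabla P_U)=O(\delta^3),\qquad\nabla P_U=O(\delta).
\end{equation}
These bounds hold in every $H^k$, uniformly in $t$ and locally uniformly in $v$.

\begin{theorem}[Validity of the slow ODE for all times]\label{thm:ode}
Let $0<\ell\le\pi$.
\begin{enumerate}
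\item[(i)] Every solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:odeS}
\frac d{d\tau}\int\frac1{2(m+v)}=-\frac\gamma2\|A\Gamma_1\|^2\le-c\|v\|^2 .
\end{equation}
It exists for all $\tau\ge0$ and tends to $0$.
\item[(ii)] For every compact set $K\subset\M$ there are $\eta,\delta_0,C>0$ with the following property. Let $0<\delta<\delta_0$, let $v$ solve \eqref{eq:ode} with $v(0)\in K$, and let $h_0$ be smooth with mean $m$ and $d:=\|h_0-m-v(0)\|_{H^3}\le\eta$. Then the strong solution is global and positive, and
\[
\sup_{t\ge0}\|H(t)-m-v(\delta^2t)\|_{H^3}\le C(d+\delta).
\]
Moreover, $\sup_{t\ge1}\|H(t)\|_{H^k}\le C_k$ for all $k$, with $C_k$ independent of $h_0$ and $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Part (i).} The left-hand side of \eqref{eq:odeS} equals $-\ip X{\frac12H_0^{-2}}$. Since $B(\frac12H_0^{-2})=\Delta v\in V$, we may replace $X$ by $Z_0$. So it equals the time average of
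\[
3\int\frac{H_1}{H_0}\nabla P_1\cdot\nabla H_0=\int\nabla P_1\cdot\nabla H_1-\frac d{dt}\int\frac{H_1^2}{2H_0^3},
\]
where we used $\partial_tH_1=BP_1$. The same equation gives
\[
\int\nabla P_1\cdot\nabla H_1=-\gamma\|AH_1\|^2+\ip{P_1}{H_1}=-\gamma\|AH_1\|^2+\frac12\frac d{dt}\ip{B^{-1}H_1}{H_1}.
\]
Averaging over a period proves the identity in \eqref{eq:odeS}. Next, $(i+\gamma BA)(\Gamma_1-m^3e^{i\theta})=iF_v$ implies $\|(1-\Pi)F_v\|_{H^{-2}}\le C\|A\Gamma_1\|$. As $F_v$ lies in a fixed finite-dimensional space, \eqref{eq:Flower} gives the inequality in \eqref{eq:odeS}.

The set $\M$ is bounded. If $v\in\partial\M$, then $m+v\le C|x-x_0|^2$ for some point $x_0$, and so $\int1/(m+v)=\infty$. By Fatou's lemma, the sublevel sets of the entropy are compact in $\M$. Hence solutions are global and tend to $0$, uniformly for initial values in compact sets.

The entropy equals $\frac1{2m}+\frac{\|v\|^2}{2m^3}+O(\|v\|^3)$. So \eqref{eq:odeS} also gives $X(0)=0$ and $\ip{X'(0)v}v\le-c\|v\|^2$. Consequently, there is $r_0>0$ such that
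\begin{equation}\label{eq:contract}
\ip{X(v_1)-X(v_2)}{v_1-v_2}\le-c\|v_1-v_2\|^2\qquad\text{for }\|v_1\|,\|v_2\|\le2r_0 .
\end{equation}

\step{Part (ii).} Constants may now depend on $K$. By (i), the orbits starting in $K$ stay in a compact subset of $\M$, and $\|v(\tau)\|\le r_0$ for $\tau\ge\tau_0(K)$. Fix a small $r>0$. We work on the maximal interval on which the solution exists and satisfies $\|H-m-v(\delta^2t)\|_{H^3}\le r$. On this interval $H\ge c$.

The map $v\mapsto\Pi U(v,t)$ is, locally in $C^1$, within $O(\delta)$ of the identity. We may therefore write
\[
H=U(\hat v(t),t)+R(t),\qquad R\in V^\perp .
\]
For small $r$ and $\delta$, the smooth curve $\hat v$ stays in a fixed compact convex subset of $\M$, and $\|\hat v-v(\delta^2t)\|\le r_0$. Initially, $\|\hat v(0)-v(0)\|+\|R(0)\|_{H^3}\le C(d+\delta)$.

Put $y=\hat v'-\delta^2X(\hat v)$. By \eqref{eq:resid},
\[
R_t+y=\gamma\dv(H^3\nabla AR)+\varrho,\qquad\|\varrho\|_{H^2}\le C\bigl(\delta\|R\|_{H^3}+\delta\|y\|+\delta^3\bigr).
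\]
Applying $\Pi$ gives $\|y\|\le C(\|R\|_{H^3}+\delta^3)$. We now test with $AR$ and with $\Delta^2AR$, both of which are orthogonal to $y$. Since $H$ is bounded in $H^3\subset W^{1,\infty}\cap W^{2,4}$, we obtain
\begin{align*}
\tfrac d{dt}\ip{AR}R&\le-c\|R\|_{H^3}^2+C\delta^6,\\
\tfrac d{dt}\ip{A\Delta R}{\Delta R}&\le-c\|R\|_{H^5}^2+C\|R\|_{H^5}\|R\|_{H^4}+C\delta^6\le C\|R\|_{H^3}^2+C\delta^6 .
\end{align*}
We add a large multiple of the first inequality to the second and apply Gronwall's lemma. This yields
\[
\|R\|_{H^3}+\|y\|\le C(d+\delta)e^{-ct}+C\delta^3 .
\]

Let $e(t)=\|\hat v(t)-v(\delta^2t)\|$. For $\delta^2t\le\tau_0$ we have $e'\le C\delta^2e+\|y\|$. For later times, \eqref{eq:contract} gives $e'\le-c\delta^2e+\|y\|$. Thus $e\le C(d+\delta)$, and
\[
\|H-m-v(\delta^2t)\|_{H^3}\le C(d+\delta)<r
\]
if $\eta$ and $\delta_0$ are small.

Finally, $H$ is bounded in $W^{1,\infty}$ and from below. For $k\ge4$, the Moser product estimates therefore give
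\[
\tfrac d{dt}\|H\|_{H^k}^2+c\|H\|_{H^{k+2}}^2\le C_k\|H\|_{H^{k+2}}\|H\|_{H^{k+1}} .
\]
Interpolating with the bounded $L^2$-norm, we get $\frac d{dt}\|H\|_{H^k}^2+c_k\|H\|_{H^k}^{2+4/k}\le C_k$. This excludes blow-up, so the maximal interval is $[0,\infty)$. It also gives the bounds for $t\ge1$.
\end{proof}

\subsection{Eventual regularity of weak solutions}

\begin{corollary}\label{cor:smooth}
After decreasing $\delta_0(\gamma,m,\ell)$, every weak solution in Theorem \ref{thm:stable} is smooth and satisfies $h\ge m/2$ for all large $t$. It converges to $H_\delta$ in every $H^k$, at an exponential rate of order $\delta^2$.
\end{corollary}

\begin{proof}
By \eqref{eq:lyap}, the function $\|h-u\|_{H^2}^2+D$ is integrable on $(0,\infty)$. So it tends to zero along a sequence of times. Along this sequence we eventually have $h\ge m/2$, and hence $\|h-u\|_{H^3}\to0$. Fix a time $t_1$ with $\|h(t_1)-m\|_{H^3}\le C\delta$.

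Approximate $h(t_1)$ in $H^3$ by smooth functions of mean $m$. By Theorem \ref{thm:ode} with $K=\{0\}$, they generate smooth solutions $U_n\ge m/2$ of \eqref{eq:pde} on $[t_1,\infty)$. These are uniformly bounded in $H^3$, and in every $H^k$ for $t\ge t_1+1$.

We apply Lemma \ref{lem:rel} with $U=U_n$. Since $h$ is bounded in $H^1$, and thus in every $L^p$ with $p<\infty$, we have $|\Rc|\le C\|w\|_{H^2}\|w\|_{W^{1,4}}$. Here $C$ depends on $h$ but not on $n$. Interpolation between $H^2$ and $L^1$ now gives $\Sc'\le C\|w\|_{L^1}^2\le C\Sc$. As $\Sc(t_1)\to0$ for $n\to\infty$, we conclude that $U_n(t)\to h(t)$ in $L^1$ for all $t\ge t_1$.

So $h$ inherits the bounds of the $U_n$. The convergence in $H^k$ follows from Theorem \ref{thm:stable} by interpolation.
\end{proof}

\end{document}
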